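\documentclass[a4paper,11pt]{article}

\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\e}{{\mathrm{e}}}
\newcommand{\oh}{{\mathrm{o}}}
\newcommand{\halmos}{\hfill\mbox{$\Box$}}
\newcommand{\logsim}{\approx_{\rm log}}
\newcommand{\Fb}{\overline F}
\newcommand{\Gb}{\overline G}
\newcommand{\Hb}{\overline H}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Tail Asymptotics For Jobs\\[1mm]
That Restart After Every Failure}\\[.2in]
Claude. Autonomous unpublished manuscript\\[.3in]
\end{center}

\begin{abstract}
Under the RESTART policy, each failure sends a job of random length back
to its beginning. Asmussen, Fiorini, Lipsky, Rolski \& Sheahan found
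the tail of the resulting total time: logarithmic asymptotics for four
pairs of distribution classes, and sharp asymptotics when the job and
failure distributions have comparable tails. We give a short proof of
both theorems under their original assumptions. Multiplying the truncated
failure density by a linear function yields explicit upper and lower
bounds for a job of fixed length. The four logarithmic results then come
from substituting into one inequality, and the sharp result comes from
dominated convergence. The proof needs no Cram\'er root, no uniform law
of large numbers and no large deviations estimates.
\end{abstract}

\section{Introduction}

A job needs an uninterrupted period of length $T$ on a processor whose
successive times between failures are $U_1,U_2,\ldots$ These are i.i.d.\
copies of a random variable $U$ and are independent of $T$. With $S_0=0$
and $S_n=U_1+\cdots+U_n$, a job of length $t$ is finished at time
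\begin{equation}\label{model}
X(t)\ =\ t+S_{N(t)}\,,\qquad N(t)\ =\ \inf\{n\ge 0:\ U_{n+1}>t\}\,,
\end{equation}
and the {\em total time} is $X=X(T)$. Write $F,G,H,H_t$ for the
distributions of $T,U,X,X(t)$, and $\Fb=1-F$ etc.\ for their tails.

As in Asmussen {\em et al.}~\cite{AFLRS}, the standing assumptions are
that $F,G$ have densities $f,g$ on $(0,\infty)$, that $F$ has unbounded
support, and that $\mu=1/\Exp U>0$. We also take $\Gb(t)>0$ for all $t$.
This is needed for $X<\infty$ a.s., and it follows from the hypotheses
of each theorem below.

The model was studied through transforms by Kulkarni {\em et
al.}~\cite{KNT}, and Sheahan {\em et al.}~\cite{SLFA} showed that
exponential tails of $F$ and $G$ can produce a power tail of $H$. The
general picture is given by the two main theorems of \cite{AFLRS}. The
proof there has two stages. First $\Hb(x)$ is compared with the integrals
$\int\exp\{-(1\pm\epsilon)\mu\Gb(t)x\}f(t)\,\dd t$. For the upper bound
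this takes Lundberg's inequality and the asymptotics of an implicitly
defined Cram\'er root, and for the lower bound a law of large numbers
that is uniform in a truncation level. Then the integrals are estimated,
in four separate lemmas for the logarithmic results and by Karamata's
Tauberian theorem for the sharp one.

The other proof known to us is that of Jelenkovi\'c \&
Tan~\cite{JT07}, \cite{JT}, whose model also allows repair periods. They
first find the tail of the number of restarts, by inverting a function
that links $\Fb$ to $\Gb$ and using that $\Fb(T)$ is uniform. They then
pass to the total time by large deviations estimates for sums, with a
separate theorem for each regime.

Our proof uses two facts only. One is that $X(t)$, and hence $\Hb_t(x)$,
is nondecreasing in $t$, as is clear from \eqref{model}. The other is the
following pair of bounds.

\begin{Lemma}\label{key}
Let $G(t)>0$ and put
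$\lambda=\lambda(t)=\Gb(t)\big/\int_0^t u\,g(u)\,\dd u$. Then
$$\e^{-\lambda x}\ \le\ \Hb_t(x)\ \le\ (1+\lambda t)^{1-x/t}
\qquad\mbox{for all }x\ge 0\,.$$
\end{Lemma}

Both bounds come from the observation that $(1+\lambda u)g(u)$ is a
probability density on $(0,t]$. Changing the measure up to a first passage
time is the classical way to prove Lundberg's inequality; see
Asmussen~\cite[Ch.~XIII]{APQ}, and Gerber~\cite{Gerber} for a martingale
argument for random sums. Non-exponential weights, among them powers of
linear functions, occur in Willmot~\cite{Willmot} and Willmot \&
Lin~\cite{WL}, where they serve mainly to handle summands without
exponential moments. The advantage of the linear weight in the present
problem is that $\lambda(t)$ is explicit and visibly asymptotic to
$\mu\Gb(t)$.

Section~\ref{S:Main} recalls the two theorems. Lemma~\ref{key} is proved
in Section~\ref{S:Fixed} and the theorems in Section~\ref{S:Random}.
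The only result quoted in the proofs is Potter's bound for slowly varying
functions, which supplies a majorant in the proof of the sharp
asymptotics. Section~\ref{S:Concl} compares the argument further with the
earlier ones.

\section{Statement of Main Results}\label{S:Main}

For positive functions $a,b$ vanishing at infinity, $a\sim b$ stands for
$a/b\to1$, $a\logsim b$ for $\log a/\log b\to 1$, and
$a\approx_{\log\log}b$ for $\log(-\log a)/\log(-\log b)\to1$. With
parameters $\alpha,\beta,\gamma,\eta>0$, the classes of \cite{AFLRS} are
$$\mathcal F_1:\ f(t)\logsim\e^{-\alpha t^\eta},\qquad
\mathcal F_2:\ f(t)\logsim t^{-\alpha-1},$$
$$\mathcal G_1:\ \Gb(t)\logsim\e^{-\beta t^\gamma},\qquad
\mathcal G_2:\ \Gb(t)\logsim t^{-\beta}.$$
The following are Theorems 2.1 and 2.2 of that paper.

\begin{Th}\label{Thlog} As $x\to\infty$:\\[1mm]
{\rm (1:1)} If $F\in\mathcal F_1$ and $G\in\mathcal G_1$, then
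$\Hb(x)\logsim\exp\{-c_{11}\log^{\theta_{11}}x\}$ with
$\theta_{11}=\eta/\gamma$ and $c_{11}=\alpha/\beta^{\theta_{11}}$.\\[1mm]
{\rm (2:2)} If $F\in\mathcal F_2$ and $G\in\mathcal G_2$, then
$\Hb(x)\logsim x^{-\theta_{22}}$ with $\theta_{22}=\alpha/\beta$.\\[1mm]
{\rm (2:1)} If $F\in\mathcal F_2$ and $G\in\mathcal G_1$, then
$\Hb(x)\logsim(\log x)^{-\theta_{21}}$ with
$\theta_{21}=\alpha/\gamma$.\\[1mm]
{\rm (1:2)} If $F\in\mathcal F_1$ and $G\in\mathcal G_2$, then
$\Hb(x)\approx_{\log\log}\exp\{-x^{\theta_{12}}\}$ with
$\theta_{12}=\eta/(\beta+\eta)$.
\end{Th}

\begin{Th}\label{Thsharp}
If $f(t)=g(t)\Gb(t)^{\beta-1}L_0\bigl(\Gb(t)\bigr)$ for some $\beta>0$
and some function $L_0$ that varies slowly at $0$, then
$$\Hb(x)\ \sim\ \frac{\Gamma(\beta)}{\mu^\beta}\,
\frac{L_0(1/x)}{x^\beta}\,,\qquad x\to\infty\,.$$
\end{Th}

\section{Fixed Job Time. Proof of Lemma~\ref{key}}\label{S:Fixed}

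\noindent{\em Proof of Lemma} \ref{key}.
For $x<t$ we have $\Hb_t(x)=1$ and both bounds are trivial. Let $x\ge t$
and $\nu=\inf\{n\ge1:\,S_n>x-t\}$. By \eqref{model},
$$\{X(t)>x\}\ =\ \{N(t)\ge\nu\}\ =\ \{U_1\le t,\ldots,U_\nu\le t\}\,,$$
and on this event $x-t<S_\nu=S_{\nu-1}+U_\nu\le x$.

The function $(1+\lambda u)I(u\le t)g(u)$ has integral $G(t)+\Gb(t)=1$.
Let the $U_i$ be i.i.d.\ with this density under $\widetilde\Prob$. They
are positive, so $\nu$ is finite a.s.\ under both measures. Since
$\{\nu=n\}$ is determined by $U_1,\ldots,U_n$,
\begin{eqnarray}
1\ =\ \sum_{n=1}^\infty\widetilde\Prob(\nu=n)
&=&\sum_{n=1}^\infty\Exp\Bigl[\,\prod_{i=1}^n(1+\lambda U_i)I(U_i\le t);\
\nu=n\Bigr]\nonumber\\
&=&\Exp\Bigl[\,\prod_{i=1}^\nu(1+\lambda U_i);\ X(t)>x\Bigr]\,.
\label{identity}
\end{eqnarray}
An exponential function lies below its chords and above its tangents, so
\begin{equation}\label{chord}
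(1+\lambda t)^{u/t}\ \le\ 1+\lambda u\ \le\ \e^{\lambda u}\,,
\qquad 0\le u\le t\,.
\end{equation}
On $\{X(t)>x\}$, the product in \eqref{identity} therefore lies between
$(1+\lambda t)^{(x-t)/t}$ and $\e^{\lambda x}$. Thus
$(1+\lambda t)^{x/t-1}\,\Hb_t(x)\le 1\le\e^{\lambda x}\,\Hb_t(x)$.
\halmos

\begin{Cor}\label{unif}
For each $\epsilon\in(0,1)$ there is a $t_0$ such that
$$\e^{-(1+\epsilon)\mu\Gb(t)x}\ \le\ \Hb_t(x)\ \le\
(1+\epsilon)\,\e^{-(1-\epsilon)\mu\Gb(t)x}
\qquad\mbox{for all }t\ge t_0,\ x\ge0\,.$$
\end{Cor}
{\em Proof}. Let $t\to\infty$. Then $\lambda\sim\mu\Gb(t)$ by definition,
and $t\Gb(t)\le\Exp[U;\,U>t]\to0$. Hence $1+\lambda t\to1$ and
$t^{-1}\log(1+\lambda t)\sim\mu\Gb(t)$. Insert this in Lemma~\ref{key}.
\halmos

\section{Proofs: Random Job Time}\label{S:Random}

\noindent{\em Proof of Theorem} \ref{Thlog}.
We have $X\ge X(t)$ when $T>t$ and $X\le X(t)$ otherwise. As $T$ is
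independent of $X(t)$, this gives
$\Fb(t)\Hb_t(x)\le\Hb(x)\le\Fb(t)+\Hb_t(x)$. By Corollary~\ref{unif} with
$\epsilon=1/2$,
\begin{equation}\label{cut}
\Fb(t)\,\e^{-2\mu x\Gb(t)}\ \le\ \Hb(x)\ \le\
\Fb(t)+2\,\e^{-\mu x\Gb(t)/2}\,,\qquad t\ge t_0,\ x\ge 0\,.
\end{equation}
Put $\varphi(t)=t^\eta$ if $F\in\mathcal F_1$ and $\varphi(t)=\log t$ if
$F\in\mathcal F_2$. Whenever $0<a<\alpha<b$, we have
$b\varphi'\e^{-b\varphi}\le f\le a\varphi'\e^{-a\varphi}$ near infinity.
Integrating shows that $-\log\Fb(t)\sim\alpha\varphi(t)$. It remains to
choose $t=t(x)\to\infty$ in \eqref{cut}.

In case (1:2), take $t=x^{1/(\beta+\eta)}$. Then $-\log\Fb(t)$ and
$x\Gb(t)$ are both of the form $x^{\theta_{12}+\oh(1)}$. So both bounds
in \eqref{cut} are of the form $\exp\{-x^{\theta_{12}+\oh(1)}\}$, which
is the assertion.

In the other three cases, fix $r>0$ and take
$t=(r\beta^{-1}\log x)^{1/\gamma}$ if $G\in\mathcal G_1$ and
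$t=x^{r/\beta}$ if $G\in\mathcal G_2$. Then $x\Gb(t)=x^{1-r+\oh(1)}$ and
\begin{equation}\label{rates}
-\log\Fb(t)\ \sim\
\begin{cases}
r^{\theta_{11}}c_{11}\log^{\theta_{11}}x&\mbox{in case (1:1),}\\
r\,\theta_{22}\log x&\mbox{in case (2:2),}\\
\theta_{21}\log\log x&\mbox{in case (2:1).}
\end{cases}
\end{equation}
If $r>1$, then $x\Gb(t)\to0$, and \eqref{cut} gives
$\Hb(x)\ge(1-\oh(1))\Fb(t)$. If $r<1$, the last term in \eqref{cut} is
$\exp\{-x^{1-r+\oh(1)}\}$, which is $\oh(\Fb(t))$ by \eqref{rates}, so
that $\Hb(x)\le(1+\oh(1))\Fb(t)$. Take logarithms, use \eqref{rates}, and
let $r\downarrow1$ and $r\uparrow1$, respectively.
\halmos

\bigskip

\noindent{\em Proof of Theorem} \ref{Thsharp}.
Potter's bound \cite[Theorem 1.5.6(i)]{BGT}, for a function $L_0$ slowly
varying at $0$, states that for all sufficiently small $s_0>0$,
\begin{equation}\label{potter}
L_0(ys)/L_0(s)\ \le\ 2\max\bigl(y^{\beta/2},y^{-\beta/2}\bigr)
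\qquad\mbox{whenever }s,\,ys\in(0,s_0]\,.
\end{equation}
Fix $\epsilon\in(0,1)$, and take $t_0$ in Corollary~\ref{unif} so large
that \eqref{potter} holds with $s_0=\Gb(t_0)$. Let
$J(z)=\int_{t_0}^\infty\e^{-z\Gb(t)}f(t)\,\dd t$. In
$\Hb(x)=\int_0^\infty\Hb_t(x)f(t)\,\dd t$, apply the corollary for
$t\ge t_0$ and monotonicity for $t<t_0$. This yields
\begin{equation}\label{mix}
J\bigl((1+\epsilon)\mu x\bigr)\ \le\ \Hb(x)\ \le\
(1+\epsilon)J\bigl((1-\epsilon)\mu x\bigr)+\Hb_{t_0}(x)\,.
\end{equation}
For fixed $c>0$, the substitution $y=x\Gb(t)$ and dominated convergence,
justified by \eqref{potter}, give
$$\frac{x^\beta}{L_0(1/x)}\,J(cx)\ =\
\int_0^{s_0x}\e^{-cy}y^{\beta-1}\,\frac{L_0(y/x)}{L_0(1/x)}\,\dd y
\ \to\ \frac{\Gamma(\beta)}{c^\beta}\,,\qquad x\to\infty\,.$$
The factor $x^\beta/L_0(1/x)$ grows at most polynomially by
\eqref{potter}, whereas $\Hb_{t_0}(x)$ decays exponentially by
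Corollary~\ref{unif}. Multiply \eqref{mix} by this factor, let
$x\to\infty$, and then let $\epsilon\downarrow0$.
\halmos

\section{Concluding Remarks}\label{S:Concl}

\noindent{\bf A)} Three further results of \cite{AFLRS} are by-products.
The lower bound in \eqref{cut}, with $t$ fixed and so large that
$2\mu\Gb(t)<\delta$, shows that $\e^{\delta x}\Hb(x)\to\infty$ for every
$\delta>0$. Thus $H$ is always heavy-tailed, which is their
Proposition~1.2. Inequality \eqref{mix} uses only the standing
assumptions, and the contributions from $t<t_0$ are exponentially small,
hence $\oh(\Hb(x))$. This is their integral comparison, Lemma~1.1.
Finally, $\beta=1$ and $L_0\equiv1$ in Theorem~\ref{Thsharp} give their
Proposition~1.1, that $\Hb(x)\sim1/(\mu x)$ when $F=G$.

\medskip

\noindent{\bf B)} Lemma~\ref{key} is an explicit version of the two-sided
Lundberg inequality
$\e^{-\kappa x}\le\Hb_t(x)\le\e^{-\kappa(x-t)}$, where the Cram\'er root
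$\kappa$ solves $\int_0^t\e^{\kappa u}g(u)\,\dd u=1$; cf.\ \cite{WL} and
\cite[Section~3]{AFLRS}. Indeed, integrating \eqref{chord} against $g$
shows that $t^{-1}\log(1+\lambda t)\le\kappa\le\lambda$. So the lemma is
no stronger than the classical inequality, and the gain lies in the
proof. Relations \eqref{identity} and \eqref{chord} do the work that is
shared in \cite{AFLRS} between Lundberg's inequality, the analysis of the
root (Lemma~4.1) and the uniform law of large numbers (Lemma~4.3).

\medskip

\noindent{\bf C)} Inequality \eqref{cut} takes the place of the four
integral estimates in \cite[Lemmas 5.1--5.4]{AFLRS}. Splitting at a level
of $T$ is a familiar device, and it is applied to the number of restarts
in \cite[Section~2.1]{JT}. Lemma~\ref{key} lets us apply it to $X$ itself,
so that no passage from the number of restarts to the total time is
needed. The additional regimes and the repair periods of \cite{JT} are
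not treated here, nor are the results of \cite{AFLRS} for bounded $T$.

\medskip

\noindent{\bf D)} Densities play no real part in Theorem~\ref{Thlog}.
With $G(\dd u)$ in place of $g(u)\,\dd u$, Section~\ref{S:Fixed} applies
to any $G$ on $(0,\infty)$ with finite mean and unbounded support, and
the only property of $F$ that is used is
$-\log\Fb(t)\sim\alpha\varphi(t)$.

\begin{thebibliography}{99}

\bibitem{APQ} S.\ Asmussen (2003) {\em Applied Probability and Queues},
2nd ed. Springer.

\bibitem{AFLRS} S.\ Asmussen, P.\ Fiorini, L.\ Lipsky, T.\ Rolski \&
R.\ Sheahan (2008) Asymptotic behavior of total times for jobs that must
start over if a failure occurs. {\em Math.\ Oper.\ Res.} {\bf 33},
932--944. Our references are to the preprint arXiv:0706.0403.

\bibitem{BGT} N.H.\ Bingham, C.M.\ Goldie \& J.L.\ Teugels (1987)
{\em Regular Variation}. Cambridge University Press.

\bibitem{Gerber} H.U.\ Gerber (1994) Martingales and tail probabilities.
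{\em ASTIN Bull.} {\bf 24}, 145--146.

\bibitem{JT07} P.R.\ Jelenkovi\'c \& J.\ Tan (2007) Can retransmissions
of superexponential documents cause subexponential delays?
{\em Proc.\ IEEE INFOCOM 2007}.

\bibitem{JT} P.R.\ Jelenkovi\'c \& J.\ Tan (2013) Characterizing
heavy-tailed distributions induced by retransmissions.
{\em Adv.\ Appl.\ Probab.} {\bf 45}, 106--138. Our references are to the
preprint arXiv:0709.1138.

\bibitem{KNT} V.G.\ Kulkarni, V.F.\ Nicola \& K.S.\ Trivedi (1987) The
completion time of a job on multimode systems.
{\em Adv.\ Appl.\ Probab.} {\bf 19}, 932--954.

\bibitem{SLFA} R.\ Sheahan, L.\ Lipsky, P.\ Fiorini \& S.\ Asmussen
(2006) On the completion time distribution for tasks that must restart
from the beginning if a failure occurs.
{\em ACM SIGMETRICS Perform.\ Eval.\ Rev.} {\bf 34}(3), 24--26.

\bibitem{Willmot} G.E.\ Willmot (1996) A non-exponential generalization
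of an inequality arising in queueing and insurance risk.
{\em J.\ Appl.\ Probab.} {\bf 33}, 176--183.

\bibitem{WL} G.E.\ Willmot \& X.S.\ Lin (2001) {\em Lundberg
Approximations for Compound Distributions with Insurance Applications}.
Lecture Notes in Statistics {\bf 156}, Springer.

\end{thebibliography}

\end{document}
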